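\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\operatorname{def}}
\renewcommand{\epsilon}{\varepsilon}

\title{The rate of convergence of independence ratios\\ in tensor graph powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $i(G^n)$ be the independence ratio of the $n$-th tensor power of a graph $G$, and let $A(G)$ be its limit. Alon and Lubetzky characterized the graphs with $A(G)=1$, and T\'oth determined $A(G)$ for all graphs. We determine the error $A(G)-i(G^n)$ up to a constant factor for every graph $G$, and show that its exponential rate is the optimum of an explicit finite program. In particular, it is decidable whether some power of $G$ attains the limit. This can happen for $G^2$ without happening for $G$, so the standard construction of large independent sets in $G^n$ is not always optimal. The main tool is a structure theorem: the least expanding independent sets in a product of any number of graphs are built from pieces that depend on two coordinates each.
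\end{abstract}

\section{Introduction}

In the \emph{tensor product} $G\times H$ of two graphs, the vertices are the pairs in $V(G)\times V(H)$, and two pairs are joined when they are adjacent in both coordinates. Write $G^n$ for the $n$-th power of $G$, $|G|$ for its number of vertices, and $i(G)=\alpha(G)/|G|$ for its independence ratio. For a set $W$ of vertices, $N(W)$ is the set of vertices having a neighbor in $W$, and $N[W]=W\cup N(W)$.

The sequence $i(G^n)$ is non-decreasing. Its limit $A(G)$ was introduced by Brown, Nowakowski and Rall \cite{BNR}, who proved that $A(G)\in(0,\frac12]\cup\{1\}$ and that $A(G)$ is at least
$$a(G)=\max\Big\{\frac{|I|}{|N[I]|}: I\neq\emptyset\text{ independent}\Big\}.$$
Alon and Lubetzky \cite{AL} showed that $A(G)=1$ iff $a(G)>\frac12$ iff $G$ has no fractional perfect matching (see \cite{BH} for weighted graphs). They asked whether $A(G)=a(G)$ in all other cases. T\'oth \cite{Toth} proved this, using an idea from Zhu's proof of the fractional Hedetniemi conjecture \cite{Zhu}. We strengthen both theorems by determining the size of
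$$\Delta_n(G)=A(G)-i(G^n).$$

Suppose that $a=a(G)\le\frac12$. Call an independent set $I$ of a graph $F$ \emph{tight} if $|I|=a|N[I]|$. Here $a$ always refers to the fixed graph $G$, and the empty set is tight. Put
$$h(F)=\min\{|F|-|N[I]|: I\text{ is tight in }F\}.$$
The construction of \cite{BNR} takes a tight set $I$ of $G$, and selects the vertices of $G^n$ whose first coordinate to fall in $N[I]$ falls in $I$. It gives $\Delta_n(G)\le a\,(h(G)/|G|)^n$. By T\'oth's theorem this construction is optimal in the limit, which suggests the following.

\begin{question}\label{q:natural}
Does every graph with $A(G)\le\frac12$ satisfy $\Delta_n(G)=\Theta\big((h(G)/|G|)^n\big)$? In particular, does $i(G^n)=A(G)$ imply $i(G)=A(G)$?
\end{question}

The answer is positive when $A(G)=\frac12$, but negative in general.

\begin{theorem}\label{thm:example}
There is a graph $\Gamma$ on $54$ vertices with $i(\Gamma)<i(\Gamma^2)=A(\Gamma)=\frac16$.
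\end{theorem}

Thus two coordinates can cooperate in a way that the construction misses. It turns out that cooperation between pairs accounts for everything. Suppose that $a<\frac12$, and let $\cS$ be the set of connected induced subgraphs $S$ of $G$ with $a(S)\le a$. We will see that if $S,T\in\cS$ and $E$ is tight in $S\times T$, then the components of $S\times T-N[E]$ have the form $S_1\times T_1,\dots,S_r\times T_r$, with $r\ge0$ and $S_j,T_j\in\cS$. A \emph{potential} is a function $\varphi:\cS\to\mathbb R$ such that, for all such $S,T,E$,
\begin{equation}\label{eq:potential}
0\le\varphi(S)\le|S|\qquad\text{and}\qquad \varphi(S)\varphi(T)\le\sum_{j=1}^r\varphi(S_j)\varphi(T_j).
\end{equation}
Let $\Phi(G)$ be the maximum over all potentials of $\sum_C\varphi(C)$, where $C$ runs over the components of $G$. Our main result is the following. All implied constants depend only on $G$.

\begin{theorem}\label{thm:main}
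Let $G$ be a graph with at least one edge.
\begin{enumerate}
\item[(i)] If $A(G)=1$, let
\begin{equation}\label{eq:program}
\rho=\frac1{|G|}\min\Big\{\sum_{v}t(v): t\ge0,\ t(u)t(v)\ge1\text{ for every edge }uv\Big\}.
\end{equation}
Then $\Delta_n(G)=\Theta(\rho^n)$ if deleting the isolated vertices of $G$ leaves a graph with a fractional perfect matching, and $\Delta_n(G)=\Theta(\rho^n/\sqrt n)$ otherwise.
\item[(ii)] If $A(G)=\frac12$, let $I$ be a maximal tight set, $R=G-N[I]$ and $\rho=|R|/|G|$. If $R$ is empty then $\Delta_n(G)=0$. Otherwise $a(R)<\frac12$ and $\Delta_n(G)=\big(\frac12-a(R)+o(1)\big)\rho^n$.
\item[(iii)] If $A(G)<\frac12$, let $\rho=\Phi(G)/|G|$. There is a $\delta>0$ such that for all $n\ge2$,
$$\delta\,\frac{h(G^n)}{|G|^n}\le\Delta_n(G)\le a\,\frac{h(G^n)}{|G|^n}\qquad\text{and}\qquad \delta\rho^n\le\Delta_n(G)\le(\rho+o(1))^n .$$
The numbers $h(G^n)$ are given by the recursion \eqref{eq:recursion} below, which for fixed $G$ takes time polynomial in $n$.
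\end{enumerate}
\end{theorem}

In each case $\rho$ is defined by finitely many polynomial inequalities with integer coefficients. Moreover $|G|^{n+1}\Delta_n(G)$ is at least $1$ whenever it is nonzero. The Tarski--Seidenberg theorem therefore gives:

\begin{corollary}
For every graph $G$, the limit $\lim\Delta_n(G)^{1/n}$ exists, is algebraic, and can be computed from $G$. It vanishes iff $i(G^n)=A(G)$ for some $n$, so this property is decidable.
\end{corollary}

Most of the work is in part (iii). The structure of large independent sets in products has been studied for vertex transitive factors, see \cite{ADFS,AD,Zhang}, but for such graphs $\Delta_n(G)=0$. For general factors, our starting points are T\'oth's inequality and the junta theorem of Friedgut and Regev \cite{FR}, which strengthens \cite{DFR}. In part (i), the exponential rate alone can also be obtained by applying the covering formula of Tao and Sawin \cite{TS} to $G\times K_2$. We prove an exact identity instead.

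Section \ref{sec:large} treats the graphs with $A(G)\ge\frac12$. Section \ref{sec:tight} describes the tight sets in a product, first of two graphs and then of any number. In Section \ref{sec:small} we show that tight sets govern the maximum independent sets, compute the exponent, and construct $\Gamma$. Section \ref{sec:remarks} contains further remarks and open problems.

\section{Graphs with $A(G)\ge\frac12$}\label{sec:large}

\subsection{The case $A(G)=1$}

Let $G$ have at least one edge, and let $t$ attain the minimum in \eqref{eq:program}. It vanishes exactly on the isolated vertices. On the other vertices, in the variables $\log t(v)$, the objective is strictly convex and the constraints are linear. Hence $t$ is unique, and Lagrange multipliers give a symmetric function $w\ge0$ on pairs of vertices such that
\begin{equation}\label{eq:kkt}
\sum_v w(u,v)=t(u)\ \text{ for all }u,\qquad w(u,v)>0\ \Longrightarrow\ uv\in E(G)\text{ and }t(u)t(v)=1 .
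\end{equation}
The level sets of $t$ form a principal partition in the spirit of \cite{Fuj}, and the next proof uses them as in the Nemhauser--Trotter reduction \cite{NT}.

Let $G_0$ be the subgraph induced on $\{t=1\}$. Let $\xi=\log t(v)$, where $v$ is chosen with probability proportional to $t(v)$, and let $Z_n$ be a sum of $n$ independent copies of $\xi$. Choosing a pair $(u,v)$ with probability proportional to $w(u,v)$ shows that $\xi$ is symmetric.

\begin{theorem}\label{thm:exact}
With $\rho$ as in \eqref{eq:program}, for every $n\ge1$,
$$|G|^n-\alpha(G^n)=\tfrac12(\rho|G|)^n\,\E e^{-|Z_n|}+\big(\tfrac12|G_0|^n-\alpha(G_0^n)\big).$$
\end{theorem}

\begin{proof}
Extend $t$ and $w$ to $G^n$ by multiplying over the coordinates. The edge constraints and \eqref{eq:kkt} remain valid. Let $L,M,K$ be the sets of vertices of $G^n$ with $t<1$, $t=1$ and $t>1$ respectively. All neighbors of $L$ lie in $K$. Let each $x\in K$ send the amount $w(x,y)/t(x)$ to each $y$. Then $x$ sends a total of $1$, all of it to $L$, and each $y\in L$ receives $t(y)^2\le1$. By Hall's theorem $K$ can be matched into $L$. Hence $\alpha(G^n)=|L|+\alpha(G^n[M])$.

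If $x,y\in M$ are adjacent, then $t(x_j)t(y_j)=1$ for all $j$. So there are no edges between $V(G_0^n)$ and $M'=M\setminus V(G_0^n)$. Also $M'$ is bipartite: color $x$ by the sign of its first nonzero $\log t(x_j)$. Since $w$ is a fractional perfect matching on $M'$, its independence number is $|M'|/2$. Therefore
$$|G|^n-\alpha(G^n)=|K|+\tfrac12|M|+\tfrac12|G_0|^n-\alpha(G_0^n).$$
Finally, $|K|=(\rho|G|)^n\,\E[e^{-Z_n}\mathbf 1_{Z_n>0}]$ and $|M|=(\rho|G|)^n\Pr[Z_n=0]$, and $Z_n$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The function $w$ is a fractional perfect matching on $G_0^n$, so the last term in Theorem \ref{thm:exact} lies between $0$ and $\frac12|G_0|^n$. If $\xi\equiv0$, then $G_0$ consists of all non-isolated vertices, $|G_0|=\rho|G|$, and $\Delta_n(G)=\Theta(\rho^n)$. Conversely, if the non-isolated vertices carry a fractional perfect matching, then summing $t(u)+t(v)\ge2$ with its weights shows that $t=1$ on them is optimal, so $\xi\equiv0$.

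If $\xi\not\equiv0$ then $|G_0|<\rho|G|$, and it suffices to show that $\E e^{-|Z_n|}=\Theta(n^{-1/2})$. By the Kolmogorov--Rogozin inequality \cite{Pet}, $Z_n$ lies in any given unit interval with probability $O(n^{-1/2})$. This gives the upper bound. By Chebyshev's inequality, $O(\sqrt m)$ unit intervals carry half the mass of $Z_m$. So two independent copies of $Z_m$ differ by at most $1$ with probability $\Omega(m^{-1/2})$, and their difference is distributed as $Z_{2m}$. This gives the lower bound for even $n$. It follows for odd $n$ since $\xi$ is bounded.
\end{proof}

\subsection{The case $A(G)=\frac12$}

Here the graph $R$ is the $2$-bicritical part in Larson's decomposition of $G$ \cite{Lar}.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By \cite{AL}, $G$ has a fractional perfect matching. As $|N(I)|=|I|$, its edges at $I$ saturate $N(I)$, so it splits into fractional perfect matchings of $G[N[I]]$ and of $R$. The vertices of $G^n$ outside $R^n$ are partitioned into products of these two graphs, and so they also carry a fractional perfect matching. On the other hand, the construction of \cite{BNR} selects half of these vertices, and the selected set has no neighbors in $R^n$. Hence
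$$\alpha(G^n)=\tfrac12\big(|G|^n-|R|^n\big)+\alpha(R^n).$$
If $R$ is nonempty, the maximality of $I$ gives $a(R)<\frac12$, and $i(R^n)\to a(R)$ by \cite{Toth}.
\end{proof}

\section{Tight sets in tensor products}\label{sec:tight}

\subsection{Expanding graphs}

Fix $a<\frac12$ and put $b=(1-a)/a>1$. Call a graph \emph{expanding} if $|N(I)|\ge b|I|$ for every independent set $I$. The tight sets are those for which equality holds. An expanding graph has no isolated vertices and no bipartite components. Recall that a product of connected non-bipartite graphs is connected \cite{Wei}.

For an arbitrary set $W$ of vertices, let $W^\circ=W\setminus N(W)$ be its set of isolated vertices, and let
$$\psi(W)=|N(W)\setminus W|-b|W^\circ| .$$
Call $W$ \emph{flat} if $\psi(W)=0$. Thus an independent set is flat iff it is tight.

\begin{lemma}\label{lem:basic}
Let $F$ be expanding.
\begin{enumerate}
\item[(a)] If $I$ is tight then $F-N[I]$ is expanding, and the tight sets containing $I$ are the sets $I\cup J$ with $J$ tight in $F-N[I]$.
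\item[(b)] If $I,J$ are tight and $I\cup J$ is independent, then $I\cap J$ is tight and $N(I\cap J)=N(I)\cap N(J)$.
\item[(c)] Always $\psi(W)\ge0$. If $W$ is flat then $W^\circ$ is tight, $N(W)\setminus W=N(W^\circ)$, and $W\setminus W^\circ$ is a union of components of $F-N[W^\circ]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), every independent set $J$ of $F-N[I]$ satisfies $|N(I\cup J)|=b|I|+|N_{F-N[I]}(J)|$. For (b),
$$b|I\cap J|\le|N(I\cap J)|\le|N(I)\cap N(J)|=b|I|+b|J|-|N(I\cup J)|\le b|I\cap J| .$$
For (c), note that $N(W^\circ)\subset N(W)\setminus W$ and $|N(W^\circ)|\ge b|W^\circ|$. If $W$ is flat, both are equalities. The set $W\setminus W^\circ$ lies in $F-N[W^\circ]$, and its neighbors there must then belong to $W$.
\end{proof}

\subsection{The product of two graphs}

Let $F,F'$ be expanding. A set $W\subset V(F\times F')$ has \emph{rows} $W_y=\{x:(x,y)\in W\}$ and \emph{columns} $W^x=\{y:(x,y)\in W\}$. Let $N_1W$ be the set with rows $N(W_y)$, and $N_2W$ the set with columns $N(W^x)$. Then $N(W)=N_1N_2W=N_2N_1W$.

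The first assertion of the next lemma is due to T\'oth \cite{Toth}. We recast her argument so as to keep track of equality.

\begin{lemma}\label{lem:product}
The graph $F\times F'$ is expanding, and each of its independent sets $U$ satisfies $\sum_y\psi(U_y)\le\psi(U)$. If $E$ is tight in $F\times F'$, then its rows and columns are flat, and $N[E]$ is the disjoint union of $N_1E$ and $N_2E$.
\end{lemma}

\begin{proof}
Let $d(W,W')=|W'\setminus W|-b|W\setminus W'|$. Checking one vertex at a time gives
$$d(W,W'')\ge d(W,W')+d(W',W'')+(b-1)|W'\setminus(W\cup W'')| .$$
Apply this to $U$, $N_1U$ and $N(U)$. We have $d(U,N_1U)=\sum_y\psi(U_y)$, and $d(N_1U,N(U))$ is the sum of $\psi$ over the columns of $N_1U$, which is nonnegative. So
$$\psi(U)\ge\sum_y\psi(U_y)+(b-1)|N_1U\setminus N[U]|\ge0 .$$
If $E$ is tight, it follows that its rows are flat and $N_1E\subset N[E]$. Summing over the rows, $|N_1E|=|E|+(b-1)|E\setminus N_1E|$. The same holds for the columns and $N_2E$.

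The sets $N_1E$ and $N_2E$ are disjoint, since a common vertex $(x,y)$ would give adjacent vertices $(x',y),(x,y')\in E$. In particular each vertex of $E$ misses one of them. Hence $|N_1E|+|N_2E|\ge(b+1)|E|=|N[E]|$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $E$ be tight in $F\times F'$, let $Z$ be the complement of $N[E]$, and let $(x,y)\in Z$. Let $S$ be the component of $x$ in $F[Z_y]$, and $T$ the component of $y$ in $F'[Z^x]$. Then $S$ and $T$ are expanding, and $S\times T$ is the component of $(x,y)$ in $F\times F'-N[E]$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:square}
\text{if $(u,v),(u',v')\in Z$ are adjacent, then $(u',v),(u,v')\in Z$.}
\end{equation}
Indeed, $(u',v)\in N_1E$ would imply $(u',v')\in N(E)$, and $(u',v)\in N_2E$ would imply $(u,v)\in N(E)$. So $(u',v)\in Z$ by Lemma \ref{lem:product}. The other vertex is symmetric.

Let $vv'$ be an edge and $u\in Z_v\cap Z_{v'}$. By \eqref{eq:square}, a neighbor of $u$ lies in $Z_v$ iff it lies in $Z_{v'}$. Repeating this, $u$ has the same component in $F[Z_v]$ and in $F[Z_{v'}]$. Hence $S$ is a component of $F[Z_v]$ for every $v\in T$. Likewise $T$ is a component of $F'[Z^u]$ for every $u\in S$. So $S\times T\subset Z$, and by \eqref{eq:square} no edge inside $Z$ leaves $S\times T$.

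By Lemma \ref{lem:basic}(a), $S\times T$ is therefore expanding. In particular $S$ and $T$ have no isolated vertices. Then $N(I\times T)=N(I)\times T$ for $I\subset S$, so $S$ is expanding, and similarly so is $T$. It follows that $S\times T$ is connected.
\end{proof}

\begin{lemma}\label{lem:intersect}
Let $E$ be tight in $F\times F'$, and let $T$ be a connected subgraph of $F'$ with at least two vertices. Then $D=\bigcap_{y\in T}E_y$ is tight in $F$, and $N(D)=\bigcap_{y\in T}N((E_y)^\circ)$. The same holds for columns.
\end{lemma}

\begin{proof}
If $yy'$ is an edge, there are no edges between $E_y$ and $E_{y'}$. Thus $E_y\cap E_{y'}\subset(E_y)^\circ$, so $D=\bigcap_{y\in T}(E_y)^\circ$. Also $(E_y)^\circ\cup(E_{y'})^\circ$ is independent. Now follow a walk that visits all of $T$. At each step, apply Lemma \ref{lem:basic}(b) to the intersection obtained so far and the next tight set $(E_y)^\circ$.
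\end{proof}

\subsection{Products of more than two graphs}

\begin{theorem}\label{thm:root}
Let $F_1,\dots,F_n$ be connected expanding graphs, $n\ge2$. For every nonempty tight set $E$ of $F_1\times\dots\times F_n$ there are $k\ne l$ and a nonempty tight set $E_0$ of $F_k\times F_l$ such that $E\supset E_0\times\prod_{j\ne k,l}F_j$.
\end{theorem}

\begin{proof}
A \emph{line} is obtained by fixing all coordinates but one. It suffices to show that $E$ contains a line whenever $n\ge3$. Indeed, if the line has direction $j$, then Lemma \ref{lem:intersect} with $T=F_j$ gives a nonempty tight set $D$ in the product of the other factors with $D\times F_j\subset E$, and we can use induction. By merging $F_3,\dots,F_n$ into one factor, we may assume that $n=3$. Put $F=F_1\times F_2$ and $F'=F_3$.

Suppose first that no column of $E$ spans an edge. Then $E$ misses $N_2E$, so $E\subset N_1E$, and the rows of $E$ have no isolated vertices. The rows are flat and $F$ is connected, so each row is empty or all of $F$. Thus $E$ contains a line.

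Otherwise, let $T$ be a largest component of any of the graphs $F'[E^x]$, so that $|T|\ge2$. If $T=F'$ we are done, so let $s\in N(T)\setminus T$. By Lemma \ref{lem:intersect}, the nonempty set $\bigcap_{y\in T}E_y$ is tight. Let $D$ be a minimal nonempty tight subset of it. By minimality, $N[D]$ induces a connected graph. We claim that
\begin{equation}\label{eq:claim}
(x,s)\in N_2E\setminus E\qquad\text{for all }x\in N[D].
\end{equation}
For $x\in D$ we clearly have $(x,s)\in N_2E$, and $(x,s)\notin E$ by the maximality of $T$. In particular $D$ and $E_s$ are disjoint. There are no edges between them, as $s$ has a neighbor in $T$. By Lemma \ref{lem:basic}(b) and (c), $N(D)$ is disjoint from $N((E_s)^\circ)=N(E_s)\setminus E_s$. Now let $x\in N(D)$. Then $(x,s)\in N(E)$, so $(x,s)\notin E$, and hence $(x,s)\notin N_1E$ by the previous sentence. Lemma \ref{lem:product} gives $(x,s)\in N_2E$, proving \eqref{eq:claim}.

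The columns of $E$ are flat, so \eqref{eq:claim} says that $s\in N((E^x)^\circ)$ for all $x\in N[D]$. By Lemma \ref{lem:intersect} for columns, $s$ has a neighbor $s'\in\bigcap_{x\in N[D]}E^x$. Thus the connected set $N[D]$ lies in the flat row $E_{s'}$, and none of its vertices is isolated there. By Lemmas \ref{lem:basic}(c) and \ref{lem:box}, there are $T_1\subset F_1$ and $T_2\subset F_2$ with
$$N[D]\subset T_1\times T_2\subset E_{s'} .$$
Suppose that there are vertices $x_1\notin T_1$ and $x_2\notin T_2$. Then the whole row and the whole column of $F_1\times F_2$ through $(x_1,x_2)$ avoid $N[D]$. Lemma \ref{lem:box}, applied to $D$, shows that all of $F_1\times F_2$ avoids $N[D]$, which is absurd. So $T_1=F_1$ or $T_2=F_2$, and $E$ contains a line.
\end{proof}

\section{Graphs with $A(G)<\frac12$}\label{sec:small}

Fix $G$ with $a=a(G)<\frac12$. The set $\cS$ consists of its connected expanding induced subgraphs. For $n\geq 2$, an \emph{$n$-box} is a graph $H=S_1\times\dots\times S_n$ with all $S_j\in\cS$. The graph $G^n$ is a disjoint union of $n$-boxes.

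Choose $k\ne l$ and a nonempty tight set $E$ of $S_k\times S_l$. We call $E\times\prod_{j\ne k,l}S_j$ a \emph{basic set} of $H$. It is tight. By Lemma \ref{lem:box}, deleting its closed neighborhood leaves a disjoint union of smaller $n$-boxes $H_1,\dots,H_r$, where $r\ge0$. The function $h$ is additive on disjoint unions of expanding graphs, so Theorem \ref{thm:root} and Lemma \ref{lem:basic}(a) give
\begin{equation}\label{eq:recursion}
h(H)=\min\Big\{|H|,\ \min_{\text{basic sets}}\ \sum_{j=1}^rh(H_j)\Big\}.
\end{equation}
Up to the order of the factors there are only $O(n^{|\cS|})$ $n$-boxes. Hence \eqref{eq:recursion} computes $h(G^n)$ in time polynomial in $n$.

\subsection{Maximum independent sets and tight sets}

Put $\df(H)=a|H|-\alpha(H)\ge0$, and let $\mu$ denote the uniform probability measure on the graph at hand. We need two tools. The first is an expansion property of the kind found by Ahlswede and G\'acs \cite{AG}, which has a short direct proof here.

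\begin{lemma}\label{lem:expansion}
There is a $\theta\in(0,1)$ such that $\mu(N(W))\ge\mu(W)^\theta$ for every set $W$ in every product of members of $\cS$.
\end{lemma}

\begin{proof}
In a connected expanding graph, every nonempty proper subset $W$ satisfies
\begin{equation}\label{eq:hall}
|N(W)|-|W|=\psi(W)+(b-1)|W^\circ|>0,
\end{equation}
because a flat set without isolated vertices is a union of components. So some $\theta<1$ works for all members of the finite set $\cS$. Suppose that $\theta$ works for $F$ and $F'$. Given $W\subset V(F\times F')$, let $f(x)=\mu(W^x)^\theta$. Then
$$\mu(N(W))\ge\E_x\max_{x'\sim x}f(x')=\int_0^1\mu(N(\{f>s\}))\,ds\ge\int_0^1\|\mathbf 1_{f>s}\|_{1/\theta}\,ds\ge\|f\|_{1/\theta}=\mu(W)^\theta,$$
where the last inequality is Minkowski's.
\end{proof}

The second tool is the following special case of \cite[Corollary 3.2]{FR}.

\begin{theorem}[Friedgut and Regev]\label{thm:FR}
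Let $P$ be a graph whose edges are the possible transitions of a reversible, irreducible, aperiodic Markov chain with uniform stationary measure. For every $\epsilon>0$ there is an $m$ with the following property. For every $n$ and every independent set $U$ of $P^n$, there is an independent set $T$ of $P^n$ that depends on at most $m$ coordinates and satisfies $\mu(U\setminus T)\le\epsilon$.
\end{theorem}

Every connected expanding graph $P$ carries such a chain. Indeed, by \eqref{eq:hall} and Hall's theorem, each edge of $P\times K_2$ lies in a perfect matching. The average of the permutation matrices of all these matchings is a symmetric stochastic matrix whose support is exactly the edge set of $P$.

\begin{proposition}\label{prop:stability}
There is a $\delta=\delta(G)>0$ such that, if $H$ is an $n$-box with $\df(H)<\delta|H|$, then every maximum independent set $U$ of $H$ contains a basic set.
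\end{proposition}

\begin{proof}
Choose $\eta\in(0,\frac14)$ with $(2\eta)^{1/\theta-1}<|G|^{-2}$. Then choose $\epsilon>0$ with $3\epsilon<x^\theta-x$ for all $x\in[\eta,1-\eta]$. Let $m\ge2$ be given by Theorem \ref{thm:FR} for $P=\prod_{S\in\cS}S$ and the error $a\epsilon/4$. Put $\delta=\frac14a\epsilon|G|^{-m-1}$.

The denominators of $a$ and $b$ are at most $|G|$, so nonzero values of $\df$ and $\psi$ are at least $1/|G|$. If $n\le m$, this forces $\df(H)=0$. Then $U$ is tight and Theorem \ref{thm:root} applies. So assume that $n>m$.

\medskip\noindent\emph{Step 1: $U$ almost contains a subcube.}
Regard $S_j$ as a factor of the $j$-th copy of $P$. Then $U$ lifts to an independent set $\tilde U$ of $P^n$ of measure greater than $a-\delta$. Let $T$ be given by Theorem \ref{thm:FR}. As $P^n$ is expanding, $\mu(T)\le a$. Hence $\mu(T\setminus\tilde U)\le\delta+a\epsilon/4\le a\epsilon/2$, while $\mu(T)\ge a/2$. By averaging, we can fix the values of at most $m$ coordinates so that $\tilde U$, and hence $U$, has conditional density at least $1-\epsilon$. By averaging again we may assume that at least two coordinates are fixed.

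Thus $H=F\times F'$, where $F$ is the product of between $2$ and $m$ of the factors, and some vertex $u$ of $F$ has $\mu(U^u)\ge1-\epsilon$.

\medskip\noindent\emph{Step 2: $U$ almost contains a basic set.}
We have $\psi(U)\le|H|-|U|/a<\delta|H|/a$. By Lemma \ref{lem:product}, at most $|G|\psi(U)\le\epsilon|F'|$ rows $U_y$ are not flat. If $u$ has a neighbor in $U_y$ then $y\notin N(U^u)$, and $\mu(N(U^u))\ge1-\epsilon$. So the set
$$Y=\{y\in V(F'): U_y\text{ is flat and }u\in(U_y)^\circ\}$$
has measure at least $1-3\epsilon$.

For $y\in Y$, let $D(y)$ be the smallest tight subset of $(U_y)^\circ$ containing $u$. It exists by Lemma \ref{lem:basic}(b). If $y,y'\in Y$ are adjacent, then $D(y)\cup D(y')$ is independent, so $D(y)\cap D(y')$ is tight, and thus $D(y)=D(y')$. Hence $D(y)$ is constant on each component of $F'[Y]$.

If $B$ is a union of such components, then $N(B)\cap Y\subset B$, so $\mu(B)^\theta\le\mu(B)+3\epsilon$ by Lemma \ref{lem:expansion}. Therefore $\mu(B)\notin[\eta,1-\eta]$. Adding the components one at a time, we find a single component $B$ with $\mu(B)>1-2\eta$. So $U\supset D\times B$ for some nonempty tight set $D$ of $F$.

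Apply Theorem \ref{thm:root} to $D$, and regroup the factors as $H=(S_k\times S_l)\times H'$. We obtain a nonempty tight set $E$ of $S_k\times S_l$ such that the column $U^e\subset V(H')$ has measure greater than $1-2\eta$ for every $e\in E$.

\medskip\noindent\emph{Step 3: $U$ contains this basic set.}
We use an exchange of the kind common in stability arguments. Choose $v\in N(E)$ with $|U^v|$ maximum, and let $e\in E$ be adjacent to $v$. Suppose that $U^v\ne\emptyset$. Since $N(U^v)$ is disjoint from $U^e$, it has measure less than $2\eta$. By Lemma \ref{lem:expansion},
$$\mu(U^v)\le\mu(N(U^v))^{1/\theta}<|G|^{-2}\mu(N(U^v)).$$
Remove $N(E)\times H'$ from $U$ and add all of $E\times H'$. The result is independent. We removed at most $|G|^2|U^v|$ vertices and added at least $|N(U^v)|$, which contradicts the choice of $U$. So $U$ avoids $N(E)\times H'$, and by maximality it contains $E\times H'$.
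\end{proof}

\begin{corollary}\label{cor:def}
Every $n$-box $H$ satisfies $\delta\,h(H)\le\df(H)\le a\,h(H)$.
\end{corollary}

\begin{proof}
The upper bound holds because $H$ has a tight set of size $a(|H|-h(H))$. For the lower bound we use induction on $|H|$. It is trivial if $\df(H)\ge\delta|H|$. Otherwise a maximum independent set contains a basic set. If $H_1,\dots,H_r$ are the boxes that this basic set leaves, then
$$\df(H)=\sum_j\df(H_j)\ge\delta\sum_jh(H_j)\ge\delta\,h(H)$$
by \eqref{eq:recursion}.
\end{proof}

\subsection{The exponent}

The next proposition is a duality in the style of Strassen's spectral theorem \cite{Str}. Since products may have $h=0$ in our setting, we prove it directly, using a localization device familiar from the theory of seminorms \cite{Ber}.

\begin{proposition}\label{prop:duality}
For all $n\ge2$ we have $h(G^n)\ge\Phi(G)^n$, and $\lim h(G^n)^{1/n}=\Phi(G)$.
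\end{proposition}

\begin{proof}
Let $\varphi$ be a potential. By \eqref{eq:potential}, \eqref{eq:recursion} and induction on the number of vertices, $h(S_1\times\dots\times S_n)\ge\prod_j\varphi(S_j)$. Summing over the boxes of $G^n$ proves the first assertion.

For the second, consider polynomials with nonnegative real coefficients in variables $X_S$, $S\in\cS$. Set $h(X_{S_1}\cdots X_{S_n})=h(S_1\times\dots\times S_n)$ and $h(1)=1$, and extend $h$ linearly. Then $h(G^n)=h(p^n)$, where $p=\sum_CX_C$ is the sum over the components of $G$.

If $I$ is tight in $F$ and $R=F-N[I]$, then $I\times F'$ is tight in $F\times F'$ and leaves $R\times F'$. Doing the same in the second factor gives $h(F\times F')\le h(F)h(F')$ for expanding $F,F'$. Hence $h(fg)\le h(f)h(g)$ for all polynomials $f,g$.

Write $f\preceq g$ if $h(uf)\le h(ug)$ for all polynomials $u$. This relation is transitive and is preserved by multiplication, so $f\preceq g$ implies $f^n\preceq g^n$. In the notation of \eqref{eq:potential}, submultiplicativity and \eqref{eq:recursion} give
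\begin{equation}\label{eq:order}
X_S\preceq|S|\qquad\text{and}\qquad X_SX_T\preceq\sum_jX_{S_j}X_{T_j}.
\end{equation}

Call a nonnegative function $\nu$ on polynomials a \emph{gauge} if it is monotone for $\preceq$, fixes the constants, and satisfies
$$\nu(f+g)\le\nu(f)+\nu(g),\qquad\nu(fg)\le\nu(f)\nu(g),\qquad\nu(f^k)=\nu(f)^k .$$
The limit $\nu_0(f)=\lim h(f^n)^{1/n}$ exists by Fekete's lemma, and is a gauge. (Subadditivity follows from the binomial theorem.)

Say that $u$ is \emph{multiplicative} for $\nu$ if $\nu(uf)=\nu(u)\nu(f)$ for all $f$. This holds automatically if $u$ is constant or $\nu(u)=0$. If $\nu(u)>0$, define
$$\nu'(f)=\lim_{k\to\infty}\frac{\nu(fu^k)}{\nu(u)^k}.$$
The sequence is non-increasing, so the limit exists. Each gauge property passes to $\nu'$; for the last two, write $fgu^{2k}=(fu^k)(gu^k)$ and $f^ju^{jk}=(fu^k)^j$. Moreover $u$ is multiplicative for $\nu'$, with $\nu'(u)=\nu(u)$. Every polynomial that was multiplicative for $\nu$ remains so for $\nu'$, and keeps its value.

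Starting from $\nu_0$, apply this operation to $p$ and then to each variable in turn, skipping those whose current value is $0$. We reach a gauge $\nu$ with $\nu(p)=\nu_0(p)$ for which all variables are multiplicative. By \eqref{eq:order}, $\varphi(S)=\nu(X_S)$ is a potential. Therefore
$$\lim h(G^n)^{1/n}=\nu(p)\le\sum_C\varphi(C)\le\Phi(G).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
By \cite{Toth}, $|G|^n\Delta_n(G)=\df(G^n)$. Sum Corollary \ref{cor:def} over the boxes of $G^n$, and apply Proposition \ref{prop:duality}.
\end{proof}

\subsection{A graph whose square attains the limit}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\mathcal E=\{\{1,2\},\{2\},\{2,3\}\}$. Take three cliques $C_1,C_2,C_3$ of size $12$. For each $e\in\mathcal E$, take a set $Q_e$ of $6$ further vertices with a subset $P_e$ of size $2|e|+1$, and join all pairs in $Q_e$ except those inside $P_e$. Join $P_e$ completely to $C_\sigma$ for $\sigma\in e$, and to $P_f$ for $f\ne e$. This is $\Gamma$. Fix a vertex $o_e\in Q_e\setminus P_e$ for each $e$, and note that $N[\{o_e\}]=Q_e$.

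Let $I$ be independent. Split it into parts $I\cap C_\sigma$, $I\cap(Q_e\setminus P_e)$ and $I\cap P_e$. Parts of the first two types have at most one vertex, and at most one part of the third type is nonempty. To the nonempty parts assign, respectively, the sets
$$C_\sigma,\qquad Q_e,\qquad(I\cap P_e)\cup(Q_e\setminus P_e)\cup\bigcup_{\sigma\in e}C_\sigma .$$
These are disjoint subsets of $N[I]$, of sizes $12$, $6$ and $|I\cap P_e|+5|P_e|$. Each is at least six times as large as its part. Hence $A(\Gamma)=a(\Gamma)=\frac16$. If $|I|=|\Gamma|/6$, the assigned sets would cover $\Gamma$ and none would be of the first type. This is impossible as $\{1,2,3\}\notin\mathcal E$. So $i(\Gamma)<\frac16$.

For $e\in\mathcal E\cup\{\emptyset\}$ let $I_e=P_e\cup\{o_f:f\in\mathcal E,\ f\ne e\}$, where $P_\emptyset=\emptyset$. This is a tight set, and $N[I_e]$ consists of all the $Q_f$ together with the $C_\sigma$ for $\sigma\in e$. Define
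$$r(1)=\{1,2\},\quad r(2)=\{2\},\quad r(3)=\{2,3\},\qquad c(1)=\{2,3\},\quad c(2)=\emptyset,\quad c(3)=\{1,2\}.$$
These describe a pinwheel tiling of the $3\times3$ grid: for all $\sigma,\tau$, exactly one of $\sigma\in r(\tau)$ and $\tau\in c(\sigma)$ holds. Write $e\to f$ if $e=r(\tau)$ for some $\tau\in f$. Define tight sets
$$K(y)=\begin{cases}I_{r(\tau)}&y\in C_\tau,\\ \{o_e:e\not\to f\}&y\in Q_f,\end{cases}\qquad
L(x)=\begin{cases}I_{c(\sigma)}&x\in C_\sigma,\\ \{o_f:e\to f\}&x\in Q_e.\end{cases}$$
They have the following two properties.
\begin{enumerate}
\item For all $x,y$, exactly one of $x\in N[K(y)]$ and $y\in N[L(x)]$ holds. On $C_\sigma\times C_\tau$ this is the tiling. On $Q_e\times C_\tau$ only the first holds, and on $C_\sigma\times Q_f$ only the second. On $Q_e\times Q_f$ the second holds iff $e\to f$, and the first holds otherwise.
\item For every edge $yy'$ the set $K(y)\cup K(y')$ is independent, and similarly for $L$. Only the edges between a set $Q$ and a clique $C$ need checking. If $y\in Q_f$ and $y'\in C_\tau$ with $\tau\in f$, then $r(\tau)\to f$, so $K(y)\subset K(y')$. If $x\in Q_e$ and $x'\in C_\sigma$ with $\sigma\in e$, then $e\not\to c(\sigma)$, since otherwise some $\tau\in c(\sigma)$ has $\sigma\in r(\tau)$. So $L(x)\subset L(x')$.
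\end{enumerate}

Let $U=\{(x,y):x\in K(y)\}\cup\{(x,y):y\in L(x)\}$. Each of the two sets is independent by the second property. If $(x,y)$ in the first set were adjacent to $(x',y')$ in the second, then $x'\in N[K(y)]$ and $y\in N[L(x')]$, contrary to the first property. So $U$ is independent in $\Gamma^2$. By tightness and the first property,
$$6|U|=\sum_y|N[K(y)]|+\sum_x|N[L(x)]|=|\Gamma|^2 .\qedhere$$
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

For many graphs with $A(G)<\frac12$, the answer to Question \ref{q:natural} is nevertheless positive. Suppose that a tight set $I$ has the property that $N[I]$ contains $N[J]$ for every tight set $J$; this holds, for instance, if the maximum defining $a(G)$ is attained only once. Let $R=G-N[I]$ and $q=|R|/|G|$. By Lemma \ref{lem:product}, if $E$ is tight in a product of two expanding graphs, then every vertex of $N[E]$ lies in the closed neighborhood of a tight set of its row or of its column. By induction, $N[E]$ misses $R^n$ for every tight set $E$ of $G^n$, so $h(G^n)=|R|^n$. Also $\alpha(G^{n+1})\ge|I||G|^n+|R|\alpha(G^n)$, that is, $\Delta_{n+1}(G)\le q\Delta_n(G)$. Hence Theorem \ref{thm:main}(iii) gives $\Delta_n(G)=(c+o(1))q^n$ for some $c>0$.

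In general, the $o(1)$ term in Theorem \ref{thm:main}(iii) cannot be replaced by a constant factor. Let $G$ be the disjoint union of $\Gamma$ and $K_7$, so that $a=\frac16$. A box with two factors equal to $\Gamma$ has $h=0$. The powers of $K_7$ have no nonempty tight sets, so by Lemma \ref{lem:product} every tight set of $\Gamma\times K_7^{n-1}$ has the form $I\times K_7^{n-1}$. Thus $h(G^n)=7^n+n\,h(\Gamma)7^{n-1}$ with $h(\Gamma)>0$, and $\Delta_n(G)=\Theta(n\rho^n)$ with $\rho=7/61$. The recursion \eqref{eq:recursion} determines the subexponential factor for every graph, but we have no closed form for it.

\begin{question}
If $A(G)<\frac12$ and $\rho>0$, is $\Delta_n(G)/\rho^n$ always bounded by a polynomial in $n$?
\end{question}

The program defining $\Phi(G)$ decides whether the limit is attained, but does not say at which power this first happens.

\begin{question}
Is there, for every $k$, a graph $G$ with $i(G^{k-1})<i(G^k)=A(G)$? What is the complexity of deciding whether some power of a given graph attains the limit?
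\end{question}

\end{document}
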